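\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\pont{\hspace{-6pt}{\bf.\ }}
\def\qed{\ifhmode\unskip\nobreak\fi\quad\ifmmode\Box\else$\Box$\fi}

\begin{document}
\title{The asymptotic threshold for color distributions in Gallai colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring of $K_n$ is a Gallai coloring if each triangle has two edges of the same color. Let $g(k)$ be the least integer such that for all $n\ge g(k)$, any $k$ nonnegative integers with sum $\binom n2$ are the sizes of the color classes in some Gallai coloring of $K_n$. This function was introduced by Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales, and its order of magnitude was found by Wu and Yan. We determine its asymptotics, proving that $g(k)=\bigl(\frac{4}{3\sqrt3}+o(1)\bigr)k^{3/2}/\sqrt{\ln k}$. More precisely, we define an explicit function $\gamma(k)$ and show that $\gamma(k)<g(k)\le\gamma(k)+k^{7/5}$ for all large $k$.
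\end{abstract}

\textit{keywords}: Gallai colorings, color distributions, asymptotic threshold

\section{Introduction}

A {\em Gallai coloring} of a complete graph is an edge coloring in which every triangle receives at most two colors. These colorings go back to Gallai \cite{GAL} and were named in \cite{GYS}. By a {\em distribution} on $K_n$ we mean a sequence $e_1,\dots,e_k$ of nonnegative integers with sum $\binom n2$. It is {\em realizable} if some Gallai coloring of $K_n$ uses color $i$ exactly $e_i$ times for each $i$.

Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales \cite{GPPW} showed that there is a threshold $g(k)$ such that all distributions with $k$ colors on $K_n$ are realizable precisely when $n\ge g(k)$. They proved $2k-2\le g(k)\le 8k^2+1$ and asked how fast $g(k)$ grows. Feffer, Fu and Yan \cite{FFY} narrowed the range to $\Omega(k^{3/2}/\ln k)\le g(k)\le O(k^{3/2})$. The order of magnitude was settled by Wu and Yan \cite{WY} (see also the earlier preprint of Yan \cite{Y}). Their proof shows that for large $k$ the ratio of $g(k)$ to $k^{3/2}/\sqrt{\ln k}$ lies between $1/10$ and $5\cdot10^6$. We prove that this ratio tends to $4/(3\sqrt3)=0.7698\ldots$, and we find the next terms as well.

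\begin{theorem}\pont\label{asym}
As $k\to\infty$,
$$g(k)^2=\frac{16k^3}{27\,\bigl(\ln k-\ln\ln k+\ln\frac43+o(1)\bigr)}.$$
In particular, $\displaystyle g(k)\sim\frac{4}{3\sqrt3}\cdot\frac{k^{3/2}}{\sqrt{\ln k}}$.
\end{theorem}

Theorem \ref{asym} comes from a formula whose relative error is a negative power of $k$. For a real number $x\ge1$ let $x_0=x$ and $x_{j+1}=x_j+1/x_j$, and put
$$G(x)=\lim_{j\to\infty}\Bigl(\frac{x_j^2}{2}-\frac{\ln x_j}{2}-j\Bigr).$$
By Lemma \ref{G} below, the limit exists and is within $x^{-2}$ of $(x^2-\ln x)/2$. Define
$$F(m,\beta)=\frac{\sqrt{2m}\,(k-m)\,\beta}{G(\beta)+\frac14\ln (2m)},\qquad \gamma(k)=\max F(m,\beta),$$
where the maximum is over integers $1\le m\le k$ and real numbers $\beta\ge2$.

\begin{theorem}\pont\label{main}
For all sufficiently large $k$ we have $\gamma(k)<g(k)\le\gamma(k)+k^{7/5}$.
\end{theorem}

Theorem \ref{asym} is immediate from Theorem \ref{main} and the following calculation.

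\begin{lemma}\pont\label{gamma}
The maximum defining $\gamma(k)$ is attained, and every maximizing pair satisfies $m\sim k/3$ and $\beta^2\sim\frac12\ln k$. Moreover,
$$\gamma(k)^2=\frac{16k^3}{27\,\bigl(\ln k-\ln\ln k+\ln\frac43+o(1)\bigr)}.$$
\end{lemma}

The distribution giving the lower bound has about $2k/3$ classes with about $2k/3$ edges each, and the other classes share the remaining edges evenly. It violates the following necessary condition.

\begin{lemma}\pont\label{nec}
Let $a\ge1$ and $b$ be real numbers with $n\ge b\ge2\sqrt a$. Suppose that no color has more than $a$ edges in a Gallai coloring of $K_n$. Then the colors that have at most $b-1$ edges cover together at most
$$a\,G\Bigl(\frac b{\sqrt a}\Bigr)+\frac a2\ln\frac n{\sqrt a}-\frac n2$$
edges.
\end{lemma}

Our results do not give the exact value of $g(k)$. We leave open the order of magnitude of the difference $g(k)-\gamma(k)$, and we do not expect the exponent $7/5$ to be optimal.

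\subsection{Gallai partitions and cuts}

The lower bound uses the structure theorem for Gallai colorings.

\begin{theorem}[\cite{GAL}; Theorem A in \cite{GYS}]\label{structure}
The vertex set of a Gallai colored complete graph with at least two vertices can be partitioned into at least two nonempty parts so that any two parts are joined in a single color, and altogether at most two colors occur between the parts.
\end{theorem}

For the upper bound we build a coloring step by step. At each moment the uncolored edges form vertex disjoint cliques. The {\em budget} of a color is the number of edges that it still has to receive, so the budgets add up to the number of uncolored edges. A {\em cut} divides an uncolored clique into two nonempty parts and gives all edges between them one color, whose budget must be large enough for this. A cut with parts of sizes $1$ and $y$ is a {\em star of size $y$}. If all edges get colored by cuts, the result is a Gallai coloring, since the first cut that separates the vertices of a triangle colors two of its edges.

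Both of our bounds build on \cite{FFY,WY,Y}. From these papers we take the idea of a distribution with two levels (there, half of the classes are small) and of analyzing it by repeated use of Theorem \ref{structure}. Coloring by cuts, and using the edges of cliques that were cut off earlier as a surplus, appear in \cite{FFY}. The reserve of $k$ small cliques, the logarithmic gain in the surplus from maximal cuts, and the argument of Lemma \ref{finish} appear in \cite{WY,Y}.

Three further ingredients make the two bounds meet. The convex function $G$ measures the effect of a cut in both directions. Almost all large colors are used up exactly, so that they leave no unusable remainders. Finally, the surplus lost by making stars in the other colors is paid for by the drop in their budgets.

Asymptotic notation always refers to $k\to\infty$ and is uniform over all distributions. We assume throughout that $k$ is large.

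\section{Proof of Lemma \ref{gamma}}

We first collect the properties of $G$. Its definition is the usual way of solving Abel's functional equation for the map $x\mapsto x+1/x$. For $a>0$ and $x\ge\sqrt a$ write
$$G_a(x)=a\,G(x/\sqrt a),\qquad \psi_a(x)=\frac{x^2}2-G_a(x).$$

\begin{lemma}\pont\label{G}
The function $G$ is well defined, nondecreasing and convex on $[1,\infty)$. It satisfies $G(x+1/x)=G(x)+1$ and
\begin{equation}\label{Gest}
0\le G(x)-\frac{x^2-\ln x}{2}\le\frac1{x^2}.
\end{equation}
Furthermore, the following hold for $y\ge\sqrt a$ and $c>0$.
\begin{itemize}
\item[(a)] $\frac a2\ln(y/\sqrt a)-a^2/y^2\le\psi_a(y)\le\frac a2\ln(y/\sqrt a)$.
\item[(b)] The difference $\psi_a(y+c)-\psi_a(y)$ is at least $c^2/2$ if $cy\le a$, and at most $c^2/2$ if $cy\ge a$.
\item[(c)] If $y\ge2\sqrt a$, then $\psi_a(y+1)-\psi_a(y)\le\frac12+2a/y$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
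Let $h(x)=(x^2-\ln x)/2$. Then
$$h(x_{j+1})-h(x_j)-1=\tfrac12\bigl(x_j^{-2}-\ln(1+x_j^{-2})\bigr)\in\bigl[0,\tfrac14x_j^{-4}\bigr].$$
Since $x_j^2\ge x^2+2j$, the sum of these terms over $j\ge0$ is at most $\frac14(x^{-4}+\frac12x^{-2})$. This proves the existence of the limit and (\ref{Gest}), and (a) is a restatement of (\ref{Gest}). The functional equation follows by shifting $j$. Both $h$ and $x\mapsto x+1/x$ are increasing and convex on $[1,\infty)$. Hence each $h(x_j)$ is an increasing convex function of $x$, and $G$ is nondecreasing and convex.

For (b), note that $G_a(y+a/y)=G_a(y)+a$. Thus
$$\psi_a(y+c)-\psi_a(y)-\frac{c^2}2=cy-\bigl(G_a(y+c)-G_a(y)\bigr)$$
is a concave function of $c$ vanishing at $c=0$ and at $c=a/y$.

For (c), choose $y'\ge y/2\ge\sqrt a$ with $y'+a/y'=y$. The chord of $G_a$ over $[y',y]$ has slope $y'\ge y-2a/y$. By convexity $G_a(y+1)-G_a(y)\ge y-2a/y$, which is (c). \qed

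\medskip

\noindent{\bf Proof of Lemma \ref{gamma}.}
Put $\ell=\ln k$. By (\ref{Gest}) we have $G(\beta)\ge\beta^2/4$, so
\begin{equation}\label{Frough}
F(m,\beta)\le\frac{4\sqrt{2m}\,k\beta}{\beta^2+\ln(2m)}\le\frac{2\sqrt{2m}\,k}{\sqrt{\ln(2m)}}.
\end{equation}
As $F$ is continuous in $\beta$ and tends to $0$ as $\beta\to\infty$, the maximum is attained.

Suppose that $m=\Theta(k)$ and $\beta^2=\Theta(\ell)$, and let $\Lambda=\ln(2m/\beta^2)\sim\ell$. By (\ref{Gest}) we have $4G(\beta)+\ln(2m)=2\beta^2+\Lambda+O(1/\ell)$, and therefore
\begin{equation}\label{Ffine}
F(m,\beta)^2=\bigl(1+O(\ell^{-2})\bigr)\,\frac{4m(k-m)^2}{\Lambda}\left(1-\Bigl(\frac{2\beta^2-\Lambda}{2\beta^2+\Lambda}\Bigr)^2\right).
\end{equation}
If $m\sim k/3$ and $2\beta^2\sim\ell$, then $\Lambda=\ell-\ln\ell+\ln\frac43+o(1)$. So the choice $m=\lfloor k/3\rfloor$, $2\beta^2=\ell-\ln\ell$ shows that $\gamma(k)^2$ is at least the claimed value.

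Now take a maximizing pair. The lower bound just proved and (\ref{Frough}) force first $m=\Theta(k)$ and then $\beta^2=\Theta(\ell)$, so (\ref{Ffine}) applies. The identity
\begin{equation}\label{cubic}
\frac4{27}-s(1-s)^2=\Bigl(s-\frac13\Bigr)^2\Bigl(\frac43-s\Bigr)
\end{equation}
with $s=m/k$ gives $4m(k-m)^2\le16k^3/27$. Comparing (\ref{Ffine}) with the lower bound, we see that $m\sim k/3$ and $2\beta^2\sim\ell$. Hence $\Lambda=\ell-\ln\ell+\ln\frac43+o(1)$, and (\ref{Ffine}) gives the matching upper bound. \qed

\section{Lower bound on $g(k)$}

\noindent{\bf Proof of Lemma \ref{nec}.}
Call a color {\em rare} if it has at most $b-1$ edges. We claim that every set $X$ of $x>b$ vertices has a subset $P$ of size $c$, where $1\le c\le x/2$ and $c(x-c)\le a$, such that no edge between $P$ and $X\setminus P$ has a rare color.

Apply Theorem \ref{structure} to $X$, choosing a partition with the fewest parts. If there are two parts, let $P$ be the smaller one. The $c(x-c)\ge x-1>b-1$ edges between the parts have the same color, so the claim holds.

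Suppose that there are at least three parts. Each of the two colors forms a connected graph on the set of parts, for otherwise a component and its complement would give a partition with two parts. It follows that there are at least four parts. It also follows that both colors have at least $x-1$ edges, so neither is rare. Let $P$ be a smallest part and $c=|P|$. Every part has between $c$ and $x-c$ vertices, so at least $c(x-c)$ edges leave it. There are at most $2a$ edges between the parts, and each of them leaves two parts. Hence $4c(x-c)\le4a$, proving the claim.

Starting from the whole vertex set, delete such sets $P$, of sizes $c_1,c_2,\dots$, until the number $z$ of remaining vertices is at most $b$. Then $z\ge b/2\ge\sqrt a$. Every edge of a rare color lies inside a deleted set or inside the remaining set. By Lemma \ref{G}(b), the number of these edges is at most
$$\sum_i\frac{c_i^2}2+\frac{z^2}2-\frac n2\le\psi_a(n)-\psi_a(z)+\frac{z^2}2-\frac n2=\psi_a(n)+G_a(z)-\frac n2.$$
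Now use $G_a(z)\le G_a(b)$ and Lemma \ref{G}(a). \qed

\medskip

\noindent{\bf Proof of the lower bound in Theorem \ref{main}.}
Let $(m,\beta)$ be a maximizing pair, and set
$$n=\lfloor\gamma(k)\rfloor,\qquad a=\frac{n^2}{2m},\qquad b=\beta\sqrt a.$$
By Lemma \ref{gamma} we have $a=\Theta(k^2/\ln k)$ and $b\sim2k/3$. Assign $\lfloor b\rfloor-1$ edges to each of $k-m$ colors, and divide the rest of the $\binom n2$ edges as evenly as possible among the other $m$ colors. Since $n\ge2m$, no color gets more than $a$ edges. If this distribution were realizable, Lemma \ref{nec} would give
$$(k-m)(b-2)\le a\Bigl(G(\beta)+\frac14\ln(2m)\Bigr)-\frac n2.$$
On the other hand, $\sqrt{2ma}=n\le F(m,\beta)$ says that $a\bigl(G(\beta)+\frac14\ln(2m)\bigr)\le(k-m)b$. Thus $n\le4k$, which is false. Hence $g(k)\ge n+1>\gamma(k)$. \qed

\section{Upper bound on $g(k)$}

We need two lemmas. The first one will let us use up many colors exactly. Subsets of $\{1,\dots,n\}$ with prescribed sums are studied in \cite{CFWZ}. Here we need a short interval far from the origin, but we may leave many of its elements unused.

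\begin{lemma}\pont\label{sums}
Let $1\le d<z$ be integers, and let $f_1,\dots,f_N$ be integers with $f_j\ge6z^2/d$ for all $j$ and $\sum_jf_j\le dz$. Then there are pairwise disjoint sets of integers in $[z-d,z+2d]$ with sums $f_1,\dots,f_N$.
\end{lemma}

\noindent{\bf Proof.}
Let $p_j=\lfloor f_j/(2z)\rfloor\ge2z/d$. Then $0\le f_j-2zp_j<2z\le p_jd$, so $f_j$ is a sum of $p_j$ integers from $[2z,2z+d]$. There are at most $d/2$ summands in total. We represent them one after another by disjoint pairs. For a summand $2z+\delta$, the $d$ pairs $\{z-i,z+\delta+i\}$ with $1\le i\le d$ are disjoint, lie in our interval and have the right sum. Fewer than $d$ numbers have been used before, so one of these pairs is free. \qed

\begin{lemma}\pont\label{finish}
Suppose that there are $k$ colors and that the uncolored cliques have sizes $c_1,c_2,\dots$. If
$$\sum_j\binom{\min(c_j,y)}2\ge k(y-1)$$
for every integer $y$ with $1\le y<\max_jc_j$, then the coloring can be completed by stars.
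\end{lemma}

\noindent{\bf Proof.}
Always make a star in a largest uncolored clique. When the largest size is $y+1\ge2$, the $j$th clique still has at least $\min(c_j,y)$ vertices, and one clique has $y+1$. So more than $k(y-1)$ edges are uncolored, and some budget is at least $y$. \qed

\medskip

\noindent{\bf Proof of the upper bound in Theorem \ref{main}.}
Let $n=\lfloor\gamma(k)+k^{7/5}\rfloor$. It suffices to realize every distribution on $K_n$. Indeed, as in \cite{GPPW}, on $K_{n'}$ with $n'>n$ some budget is at least $\binom{n'}2/k\ge n'-1$, and a star reduces the problem to $K_{n'-1}$. Put
$$\ell=\ln k,\qquad\eta=k^{-1/9},\qquad r=\lceil k^{3/8}\rceil,\qquad q=\lceil k^{7/8}\rceil,\qquad\rho=\lceil k^{7/4}\rceil.$$
By Lemma \ref{gamma} we have $n^2\sim16k^3/(27\ell)$. Note that $n=o(\rho)$ and $k^{-1/8}\ell=o(\eta)$.

Until the last step, all cuts are made in one distinguished clique, the {\em core}, which is initially $K_n$. Each cut divides it into a {\em piece} and the new core.

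\medskip

\noindent{\bf Step 1. A reserve of small pieces.}
Cut off $k$ pieces of size $r$. Each of these cuts colors at most $rn=O(k^{15/8})$ edges, and together they color $o(\eta n^2)$ edges. So the largest budget stays above $n^2/(3k)>rn$, and the cuts can be made. The core now has $n_1=n-kr=(1-o(\eta))n$ vertices.

\medskip

\noindent{\bf Step 2. Sorting the colors.}
Call a color {\em large} if its present budget is at least $2\rho$, and {\em small} otherwise. Let $m$ be the number of large colors and $A$ their total budget. The small budgets add up to at most $2k\rho$, so $(1-o(\eta))n^2/2\le A\le n^2/2$. Define
$$\mu=\max(m,k/10),\qquad a=A/\mu,\qquad\alpha=(1-\eta)a.$$
Then
\begin{equation}\label{asize}
a\sim\frac{8k^3}{27\mu\ell},\qquad a=\Theta(k^2/\ell),\qquad k^{15/8}=o(\eta a).
\end{equation}
In particular $n$, $\rho$ and $qk$ are all $o(\eta a)$.

Replace each large color whose budget exceeds $5a$ by several colors with integer budgets in $[2a,5a]$ and the same total. They will be merged again in Step 6, which cannot create a triangle with three colors. Let $a_1\le\dots\le a_M$ be the resulting large budgets. They lie in $[2\rho,5a]$, and
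$$k/50\le A/(5a)\le M\le m+A/(2a)\le3k/2.$$
An original large color with budget $e$ contributes at least $2ae-a^2$ to $\sum_ja_j^2$, whether or not it was replaced. Hence $\sum_ja_j^2\ge2aA-ma^2\ge aA$.

Call the colors with budgets $a_1,\dots,a_{M-q}$ {\em early}, and the last $q$ colors {\em late}. As $25qa^2=o(\eta aA)$, we have
\begin{equation}\label{squares}
\sum_{j\le M-q}a_j^2\ge(1-o(\eta))aA,\qquad\mbox{and hence}\qquad a_{M-q}\ge(1-o(\eta))a.
\end{equation}
So every late color has budget at least $(1-o(\eta))a$.

\medskip

\noindent{\bf Step 3. Cuts in the early colors.}
Suppose that the core has $x>k/30$ vertices and that $n\le f\le5a$. A {\em full cut with allowance $f$} cuts off a piece of the largest size $c\le x/2$ for which $c(x-c)\le f$. Writing $y=x-c$ and $\kappa=300a/k=o(k)$, we have
\begin{equation}\label{full}
1\le c\le10a/x\le\kappa,\qquad 0\le f-cy<y.
\end{equation}
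The last inequality holds because $c+1\le x/2$, so that $(c+1)(y-1)>f$.

Every piece that we make has at most $k$ vertices, so the pieces span at most $kn=o(qa)$ edges. Therefore, as long as each late budget is at least $a/2$, the size $x$ of the core satisfies $\binom x2\ge qa/2-kn$, and so
\begin{equation}\label{core}
x^2\ge qa/2,\qquad x\ge k^{1.43}.
\end{equation}

For $j=1,\dots,M-q$, in this order, make a full cut in the $j$th early color with allowance $a_j-\rho$. By (\ref{core}) the core stays large enough for this. Let $c_j$ be the size of the piece, let $y_j$ be the size of the core after the cut, and put $w_j=c_jy_j$. Let $n_2$ be the size of the core at the end of this step. By (\ref{full}), each early budget is now in $[\rho,\rho+n]$, and
$$w_j\ge(c_j-1)y_j\ge a_j-2\rho\ge0.$$

Both $a_j-2\rho$ and $y_j^{-2}$ are nondecreasing in $j$. Chebyshev's sum inequality with weights $w_j$ gives, with all sums over $j\le M-q$,
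$$\sum c_j(c_j-1)\ge\sum w_j\,\frac{a_j-2\rho}{y_j^2}\ge\frac{\sum w_j(a_j-2\rho)}{\sum w_j}\sum\frac{w_j}{y_j^2}.$$
Here $\sum w_j\le A$, and by (\ref{squares})
$$\sum w_j(a_j-2\rho)\ge\sum(a_j-2\rho)^2\ge\sum a_j^2-4\rho A\ge\alpha A.$$
Also $w_j/y_j^2=c_j/y_j\ge\ln\bigl((y_j+c_j)/y_j\bigr)$. These logarithms telescope, so
\begin{equation}\label{early}
\sum_{j\le M-q}\binom{c_j}2\ge\frac\alpha2\ln\frac{n_1}{n_2}.
\end{equation}

\medskip

\noindent{\bf Step 4. Using up the early colors.}
Let $d=\lceil3k\rho/n_2\rceil$ and $z=n_2-1-2d$. By (\ref{core}) we have $d=o(n_2)$, so $z\ge2n_2/3$. The early budgets add up to at most $\frac32k(\rho+n)\le2k\rho\le dz$. Each of them is at least $\rho$, while
$$6z^2/d\le2n^3/(k\rho)\le\rho$$
because $n=o(k^{3/2})$. So Lemma \ref{sums} writes the early budgets as sums of pairwise disjoint sets of integers in $[z-d,z+2d]$.

Make successive stars of sizes $z+2d,z+2d-1,\dots,z-d$ in the core. If the size of a star belongs to one of these sets, use the corresponding early color. Share the other stars as evenly as possible among the late colors. This step colors at most $(3d+1)n_2=O(k\rho)$ edges, and each late color receives $O(k\rho/q+n)=O(k^{15/8})$ of them. By (\ref{asize}) and (\ref{squares}), every late budget is still at least $\alpha+n$. All early budgets are now zero.

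\medskip

\noindent{\bf Step 5. Reducing the core.}
A color is {\em active} if it is small, or if it is late and has already been used for a full cut. There are never more than $t=k-m+q\le2k$ active colors. While the size $x$ of the core exceeds $k/30$, apply the first of the following rules that is available.
\begin{itemize}
\item[(i)] If an active color has budget at least $x-1$, make a star in this color.
\item[(ii)] If a late color is not yet active, make a full cut in this color, with its whole budget as the allowance.
\end{itemize}
If neither rule is available, we are {\em stuck}. By (\ref{full}), each cut made by rule (ii) colors at least $\alpha$ edges. Also, the core always has at least $k/30-\kappa\ge k/40\ge2\sqrt\alpha$ vertices.

Stars made after the first use of rule (ii) are called {\em late stars}. At any moment of Step 5, let $\sigma$ be the sum of the reciprocals of the sizes of the late stars made so far. Let $Q$ be the number of edges inside the pieces produced so far by full cuts, including those of Step 3.

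\begin{claim}\pont\label{stars}
The $i$th late star leaves its color with budget at most $\kappa+i$. Moreover, $\sigma=O(1)$ at all times.
\end{claim}

\noindent{\bf Proof.}
Consider the last full cut before this star, and say that it reduced the core from $y+c$ to $y$ vertices. Rule (i) was not available then, so all active budgets were less than $y+c\le y+\kappa$. By (\ref{full}), the newly active color was left with budget less than $y$. Our star has size at least $y-i$, which proves the first statement.

Suppose that more than $2k$ late stars have size greater than $3k$. The sizes decrease, so this holds for the first $2k+1$ of them. Two of these have the same color. But the earlier of the two left this color with budget at most $\kappa+2k\le3k$, a contradiction. As the sizes of the stars are distinct, we get $\sigma\le1+\sum_{k/40\le y\le3k}1/y=O(1)$. \qed

\begin{claim}\pont\label{surplus}
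At any moment of Step 5, if the core has $x$ vertices, then
\begin{equation}\label{Qfine}
Q\ge\psi_\alpha(n)-\psi_\alpha(x)-2\alpha\sigma-O(\eta a).
\end{equation}
Consequently,
\begin{equation}\label{Qrough}
Q\ge\frac\alpha2\ln\frac nx-O(a).
\end{equation}
\end{claim}

\noindent{\bf Proof.}
We follow the decrease of $\psi_\alpha$ at the size of the core. By Lemma \ref{G}(a) and (\ref{core}),
$$\psi_\alpha(n)-\psi_\alpha(n_2)\le\frac\alpha2\ln\frac n{n_2}+\frac{\alpha^2}{n_2^2}\le\frac\alpha2\ln\frac{n_1}{n_2}+O(\eta a).$$
By (\ref{early}), this is at most $O(\eta a)$ more than the contribution of Step 3 to $Q$. By Lemma \ref{G}(b), a cut made by rule (ii) with a piece of size $c$ decreases $\psi_\alpha$ by at most $\binom c2+c/2$. By Lemma \ref{G}(c), a star of size $y$ decreases it by at most $1/2+2\alpha/y$. The terms $c/2$ and $1/2$ add up to at most $n=o(\eta a)$.

It remains to bound $\sum1/y$ over the stars of Steps 4 and 5 that are not late. Those in Step 5 have small colors, so all these stars together color $O(k\rho)$ edges. Each of them has size $y$ with $y^2\ge qa/2$, by (\ref{core}). Hence
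$$\sum\frac1y=\sum\frac y{y^2}=O\Bigl(\frac{k\rho}{qa}\Bigr)=O(k^{-1/8}\ell)=o(\eta).$$
This proves (\ref{Qfine}). Then (\ref{Qrough}) follows from Lemma \ref{G}(a) and Claim \ref{stars}. \qed

\begin{claim}\pont\label{notstuck}
We never get stuck.
\end{claim}

\noindent{\bf Proof.}
Suppose that we are stuck with a core of size $x>k/30$. All late colors are active, and the early colors have budget zero. So only the $t$ active colors have any budget left, each less than $x$. Thus
\begin{equation}\label{stuck}
\binom x2+Q\le tx.
\end{equation}

We first locate $m$ and $x$. From (\ref{stuck}) we get $x=\Theta(k)$, so $\ln(n/x)\sim\ell/2$. By (\ref{Qrough}) and (\ref{asize}) we have $Q\ge(1-o(1))\,2k^3/(27\mu)$. Since $t=k-m+o(k)$, inequality (\ref{stuck}) gives
$$\frac{4k^3}{27\mu}+(k-m-x)^2\le(k-m)^2+o(k^2).$$
This fails if $\mu=k/10$, so $\mu=m$. Now (\ref{cubic}) with $s=m/k$ shows that
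$$m\sim k/3\qquad\mbox{and}\qquad x\sim2k/3.$$

Next we dispose of the term $2\alpha\sigma$ in (\ref{Qfine}). Let $u$ be the minimum of $\lfloor k/3\rfloor$ and the number of late stars. By Claim \ref{stars}, each of the first $u$ late stars left its color with budget at most $\kappa+k/3\le k/2$. Every star made has size at least $x>k/2$, so these $u$ colors are distinct. Each of them now has budget at most $k/2\le x-k/10$. Therefore (\ref{stuck}) improves to
\begin{equation}\label{stuck2}
\binom x2+Q\le tx-\frac{uk}{10}.
\end{equation}
We also have $\sigma=O(u/k)$. Indeed, if $u$ is the number of late stars, this holds because each has size at least $x$, and otherwise it follows from $\sigma=O(1)$. Hence $2\alpha\sigma=O(uk/\ell)$, which is at most $uk/10$. Combining (\ref{Qfine}) and (\ref{stuck2}), and using $tx=(k-m)x+O(qk)$, we obtain
$$G_\alpha(x)+\psi_\alpha(n)\le(k-m)x+O(\eta a).$$

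Put $\beta=x/\sqrt\alpha\ge2$. As $n^2\ge2A=2ma\ge2m\alpha$, Lemma \ref{G}(a) gives $\psi_\alpha(n)\ge\frac\alpha4\ln(2m)-O(k)$. Since $(k-m)x=\Theta(k^2)$, it follows that
$$\alpha\Bigl(G(\beta)+\frac14\ln(2m)\Bigr)\le(1+O(\eta))(k-m)\beta\sqrt\alpha.$$
In other words, $\sqrt{2m\alpha}\le(1+O(\eta))F(m,\beta)$. But $2m\alpha=2(1-\eta)A=(1-O(\eta))n^2$, so
$$n\le\bigl(1+O(k^{-1/9})\bigr)\gamma(k).$$
This is a contradiction, because $\gamma(k)=o(k^{3/2})$ and the definition of $n$ give $n\ge(1+k^{-1/10})\gamma(k)$. \qed

\medskip

\noindent{\bf Step 6. Completing the coloring.}
By Claim \ref{notstuck}, Step 5 ends with a core of size at most $k/30$. The pieces have size at most $\max(r,\kappa)\le k/30$ as well. Merge the colors that were split in Step 2, adding their budgets, so that there are $k$ colors again. We check the condition of Lemma \ref{finish} for $1\le y<k/30$.

If $y\le\binom r2$, the pieces of Step 1 contribute $k\binom{\min(r,y)}2\ge k(y-1)$, as required.

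For $y>\binom r2$, consider the first moment of Step 5 at which the core has fewer than $k^{5/4}$ vertices. All full cuts up to this moment were made in cores with at least $k^{5/4}$ vertices. By (\ref{full}), their pieces have size at most $10a/k^{5/4}=O(k^{3/4}/\ell)$, which is less than $\binom r2$ and hence less than $y$. So all their edges count in the sum of Lemma \ref{finish}. By (\ref{Qrough}), (\ref{asize}) and $\mu\le k$, the number of these edges is at least
$$\frac\alpha2\ln\frac n{k^{5/4}}-O(a)=(1-o(1))\frac{a\ell}8\ge(1-o(1))\frac{k^2}{27}\ge\frac{k^2}{30}\ge k(y-1).$$

Thus Lemma \ref{finish} completes the coloring. All edges were colored by cuts and all budgets end at zero, so we have a Gallai coloring of $K_n$ with the prescribed distribution. Hence $g(k)\le n\le\gamma(k)+k^{7/5}$. \qed

\end{document}
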